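# Splitting and cancellation over multi-Rees algebras and monoid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Noetherian ring of dimension $d$, let $G$ be an abelian group, and let $A$ be a $G$-graded $R$-subalgebra of $R[G]$. We prove that every projective $A$-module of rank greater than $\max(1,d)$ has a unimodular element and is cancellative. This extends theorems of Rao–Sarwar and Garg–Gupta from one variable to any number of variables, with the same bound. It also proves the $K_0$-part of Gubeladze's stabilization conjecture for monoid algebras.

## 1. Introduction

Rings are commutative unless stated otherwise. Projective modules are finitely generated of constant rank. In this section $R$ is a Noetherian ring of finite dimension $d$.

### Known results

Rao and Sarwar [RS] obtained splitting and cancellation in rank $>d$ over the Rees algebras $R[It]$ and $R[It,t^{-1}]$ of a domain $R$. (See [Ba2, §3] for a gap in their cancellation argument. We use nothing from [RS].) Banerjee [Ba1] proved more general results for subrings of $R[t^{\pm1}]$. The strongest results I know in this direction are the following.

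* **One variable.** Garg and Gupta [GG] proved splitting and cancellation in rank $>\max(1,d)$ for all graded $R$-subalgebras of $R[t^{\pm1}]$. They ask about several variables, and record that both problems are open even for monoid algebras.
* **Cancellation over monoid algebras.** Gubeladze [Gu3] proved elementary transitivity on unimodular rows of length $\ge\max(3,d+2)$ over $R[\Sigma]$, for every cancellative monoid $\Sigma$. Sarwar [Sa] and Mathew–Keshari [MK] proved cancellation in rank $>\max(1,d)$ when $\Sigma$ is also torsion-free and seminormal.
* **Splitting over monoid algebras.** The bound $\max(1,d)$ is known for Laurent polynomial rings [BR, BLR], for Dedekind $R$ and torsion-free $\Sigma$ [Gu1, Sw2], and for some special monoids. For a general cancellative torsion-free monoid of rank $n\ge1$, the known bound is $\max(1,d+n-1)$, due to Keshari and Mathew [KM].

Gubeladze conjectured that splitting and cancellation hold over $R[\Sigma]$ in rank $>\max(1,d)$. See [Gu2, Conjecture 2.4] and the introduction to [Gu3].

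### New results

For an $A$-module $Q$, let $E(A\oplus Q)$ be the group generated by
$$\Gamma_q(a,q')=(a,q'+aq),\qquad \Delta_\varphi(a,q')=(a+\varphi(q'),q')\qquad(q\in Q,\ \varphi\in Q^*).$$
For an ideal $J$, let $E(A\oplus Q,J)$ be the normal closure of the generators with $q\in JQ$ and $\varphi\in JQ^*$. Put $\mathbf e=(1,0)$, and write $\mathrm{Um}$ for the set of unimodular elements.

**Theorem A.** *Let $G$ be an abelian group. Let $A$ be a $G$-graded $R$-subalgebra of $R[G]$, not necessarily Noetherian, or a quotient of one by a homogeneous ideal. Let $P$ be a projective $A$-module of rank $>\max(1,d)$, and let $J\subseteq A$ be a homogeneous ideal.*

1. *The map $\mathrm{Um}(P)\to\mathrm{Um}(P/JP)$ is surjective. In particular, $P\cong P'\oplus A$ for some $P'$.*
2. *Every unimodular element of $A\oplus P$ congruent to $\mathbf e$ modulo $J$ lies in $E(A\oplus P,J)\mathbf e$. In particular, $P$ is cancellative.*

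Theorem A covers multi-Rees algebras $R[I_1t_1,\dots,I_nt_n]$, their extended and symbolic versions, and all polynomial and Laurent extensions of these. In particular it removes the hypothesis that a factorial be invertible from [RS, Corollary 1.3]. The case $A=R[\Sigma]$ proves Gubeladze's conjecture, as stated above, for every cancellative monoid.

The bound is sharp, as shown by the tangent bundles of even-dimensional real spheres and by $\mathrm{Pic}\,k[t^2,t^3]\neq0$. Example 10.1 shows that the multigrading cannot be replaced by the grading by total degree.

We prove a more general statement. From now on, a *$\mathbb Z^n$-graded ring* $A$ is assumed to be finitely generated over $A_0$, with $A_0$ Noetherian of finite dimension. If $A$ is a domain, let $F(A)$ be the field of ratios of homogeneous elements of equal degree, and put
$$\delta(A)=\operatorname{trdeg}_{A_0}F(A),\qquad 
w(A)=\begin{cases}\dim A_0&\text{if }\delta(A)=0,\\ \dim A_0+\delta(A)+1&\text{if }\delta(A)>0.\end{cases}$$
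In general, let $w(A)$ be the maximum of $w(A/\mathfrak p)$ over the minimal primes $\mathfrak p$, which are homogeneous.

**Theorem B.** *Conclusions (1) and (2) hold for every $\mathbb Z^n$-graded ring $A$, every homogeneous ideal $J$, and every projective module $P$ of rank $>\max(1,w(A))$.*

For an affine variety over a field with an action of a split torus, $\dim A_0+\delta(A)$ is the *complexity* of the action, that is, the codimension of a general orbit. This gives:

**Corollary C.** *On an affine variety with a split torus action of complexity $c$, every vector bundle of rank $\ge c+2$ has a nowhere vanishing section and is cancellative.*

No normality or equivariance is assumed.

### Method

We reduce both problems to statements about rows over $A[1/f]$ in the $f$-adic topology. We then remove homogeneous generators of $A$ one at a time, until a very simple subring remains. To remove a generator $v$, we invert the monic polynomials in $v$, which lowers the rank of the grading group.

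Shrinking to a free monoid goes back to Gubeladze's pyramidal descent [Gu1], and lifting to a polynomial ring appears in [Gu3]. Inverting monic polynomials is Quillen's induction [Q]. The main new steps are Propositions 5.1 and 5.3, which need no convex geometry and no normality. They adapt Cartan's matrix lemma and Horrocks' argument on $\mathbb P^1$.

## 2. Notation and quoted results

Matrices act on rows from the right. The set $\mathrm{Um}_r(A,J)$ consists of the unimodular rows congruent to $e_1$ modulo $J$. The group $E_r(J)$ is generated by the $e_{ij}(x)$ with $x\in J$, and $E_r(A,J)$ is its normal closure in $E_r(A)$. For $p\in M$ put $\mathfrak o(p)=\{\varphi(p):\varphi\in M^*\}$. The trace ideal of $M$ is $\tau(M)=\sum_p\mathfrak o(p)$. The unit ideal has infinite height.

We use the following known results.

**(F1)** [Ma, Theorem 15.5] Let $R\subseteq D$ be domains with $R$ Noetherian, and let $\mathfrak n\in\operatorname{Spec}D$ lie over $\mathfrak q$. Then
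$$\operatorname{ht}\mathfrak n+\operatorname{trdeg}_{\kappa(\mathfrak q)}\kappa(\mathfrak n)\le\operatorname{ht}\mathfrak q+\operatorname{trdeg}_RD.$$

**(F2)** (Standard; see [VS, §2] and [La, Ch. VI].) Let $r\ge3$.

* $E_r(A,J^2)\subseteq E_r(J)$.
* If $A\to A/J$ has a ring section, then $E_r(A)\cap GL_r(A,J)=E_r(A,J)$.
* A row in $\mathrm{Um}_r(A,J)$ whose first entry is a unit lies in $e_1E_r(A,J)$.

**(F3)** Let $R$ be Noetherian and $r\ge\max(3,\dim R+2)$. Then $\mathrm{Um}_r(R,J)=e_1E_r(R,J)$ for every ideal $J$ [B]. Also $\mathrm{Um}_r(R[\Sigma])=e_1E_r(R[\Sigma])$ for every cancellative monoid $\Sigma$ [Gu3, Theorem 1.1].

**(F4)** Projective modules over Laurent polynomial rings over a field are free [Sw1]. For Noetherian $R$, projective $R[u_1,\dots,u_n]$-modules of rank $>\dim R$ have unimodular elements [BR].

**(F5)** [Su, §5] Let $r\ge3$ and $\alpha\in GL_r(\Lambda[X])$, with $\alpha(0)=I$. If $\alpha$ becomes elementary after inverting a monic polynomial, then $\alpha\in E_r(\Lambda[X])$.

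**(F6)** A unimodular row of length $r\ge3$ over $\Lambda[X]$ with a monic entry lies in $e_1E_r(\Lambda[X])$ [Ra]. For Noetherian $R$, an ideal of $R[u_1,\dots,u_n]$ of height $>\dim R$ contains a polynomial with lexicographic leading coefficient $1$ [La, Ch. III, §3].

**(F7)** [Q, Lemma 1 and proof of Theorem 1] Let $\mathcal S$ be a possibly noncommutative $R$-algebra, and let $\sigma R+\sigma'R=R$. Let $\theta(T)$ be a unit of $\mathcal S_{\sigma\sigma'}[T]$ with $\theta(0)=1$. Then $\theta(1)=\varepsilon_2\varepsilon_1$ with $\varepsilon_1\in\mathcal S_\sigma^\times$ and $\varepsilon_2\in\mathcal S_{\sigma'}^\times$.

## 3. The invariant $w$

**Lemma 3.1.** *Let $A$ be a $\mathbb Z^n$-graded ring and put $R=A_0$.*

1. *Passing to a homogeneous quotient, or localizing at a subset of $R$, does not increase $w$.*
2. *For $\sigma\in R$, the ring obtained by inverting $\sigma$ and $1+\sigma R$ is zero or has $w\le w(A)-1$.*
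3. *If $A$ is a domain with $\delta(A)>0$, its grading can be coarsened to a $\mathbb Z^{n-1}$-grading without increasing $w$.*

*Proof.* We may assume that $A$ is a domain. Localizing at nonzero elements of $R$ does not change $\delta$. The element $\sigma$ lies in the Jacobson radical of $(1+\sigma R)^{-1}R$, so inverting it lowers the dimension. This proves (2) and the second half of (1).

Let $\mathfrak p$ be a homogeneous prime and $\mathfrak q=\mathfrak p\cap R$. Invert the homogeneous elements outside $\mathfrak p$ and take the part of degree zero. This is a local ring between $R$ and $F(A)$. Its maximal ideal $\mathfrak n$ lies over $\mathfrak q$, and its residue field is $F(A/\mathfrak p)$. By (F1),
$$\operatorname{ht}\mathfrak n+\delta(A/\mathfrak p)\le\operatorname{ht}\mathfrak q+\delta(A).$$
Since $\dim R/\mathfrak q+\operatorname{ht}\mathfrak q\le\dim R$, we get $w(A/\mathfrak p)\le w(A)$ if $\delta(A/\mathfrak p)=0$ or $\delta(A)>0$. In the remaining case $\mathfrak q\ne0$. Then $\operatorname{ht}\mathfrak n\ge1$, so $\delta(A/\mathfrak p)+1\le\operatorname{ht}\mathfrak q$, and the same conclusion follows.

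For (3), choose a transcendence basis $x_1/y,\dots,x_\delta/y$ of $F(A)$ over $R$, with $y$ and all $x_i$ homogeneous of one degree. This degree is nonzero. Put $H=\mathbb Z^n\cap\mathbb Q\deg y$ and grade $A$ by $\mathbb Z^n/H$. The new degree-zero part $D$ is a direct summand of $A$, hence Noetherian.

The new field $F$ is generated by ratios of old homogeneous elements whose degrees differ by an element of $H$. Each such ratio has a power in $y^{\mathbb Z}F(A)$. So the new field is algebraic over $R[y,x_1,\dots,x_\delta]\subseteq D$. Thus the new $\delta$ is zero, and (F1) gives $\dim D\le\dim R+\delta(A)+1$. ∎

## 4. Rows in the $f$-adic topology

A *pair* $(A,f)$ consists of a Noetherian domain $A$ and a nonzero $f\in A$. Make $L=A_f$ a topological ring by taking the subgroups $f^NA$ as basic neighbourhoods of $0$. Two pairs are *equivalent* if they define the same topological ring. Since $f$ is comaximal with every element of $1+fA$,
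$$z\in L,\quad\sigma\in1+fA,\quad \sigma z\in A\quad\Longrightarrow\quad z\in A.\tag{4.1}$$

Let $r\ge2$ and $a\in L^r$, and let $I(a)\subseteq L$ be the ideal generated by the entries of $a$. Call $a$ *almost unimodular* if $I(a)$ meets $1+fA$. This is an open condition on $a$. By the geometric series, it says that $1$ lies in the closure of $I(a)$. Call $a$ *approximable* if it lies in the closure of $\mathrm{Um}_r(L)$.

We consider two properties of a pair.

* $(\mathrm{App}_r)$: every almost unimodular row of length $r$ is approximable.
* $(\mathrm{El}_r)$: for each $k\ge1$ there is $N\ge1$ with $\mathrm{Um}_r(A,f^NA)\subseteq e_1E_r(f^kA)$.

Both depend only on the equivalence class of the pair. For the second, note that $\mathrm{Um}_r(A,f^NA)=\mathrm{Um}_r(L)\cap(e_1+f^NA^r)$. If $f$ is a unit of $A$, every row is approximable.

**Lemma 4.1.** *Arbitrarily near any $a\in L^r$ there is a row $a'$ with $\operatorname{ht}(a'_1,\dots,a'_i)L\ge i$ for all $i$. In particular, $(\mathrm{App}_r)$ holds if $\dim L<r$.*

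*Proof.* Suppose $a'_1,\dots,a'_{i-1}$ have been chosen. Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the minimal primes of the ideal they generate in $L$. Their contractions to $A$ are pairwise incomparable. By prime avoidance, some $y\in A$ lies in exactly those $\mathfrak p_j$ that do not contain $a_i$. For every $N$, the element $a'_i=a_i+f^Ny$ avoids all the $\mathfrak p_j$. ∎

**Lemma 4.2.** *Put $C=(1+fA)^{-1}L$. Let $a\in L^r$ and $\gamma\in GL_r(L)$. If $a\gamma\in e_1E_r(C)$, then $a$ is approximable. This applies in particular if the first entry of $a\gamma$ lies in $1+fA$.*

*Proof.* We may assume $f$ is not a unit. Topologize $C$ by the pair $((1+fA)^{-1}A,f)$. By (4.1) and the geometric series, $L$ is a dense subspace of $C$. Approximate the parameters of the elementary factors by elements of $L$. ∎

**Lemma 4.3.** *Let $A=B[v]$ and $f\in B$. Suppose an ideal $I\subseteq A$ meets $1+fA$ and contains $h(v)$, where $h\in B[X]$ has leading coefficient in $1+fB$. Then $I$ meets $1+fB$.*

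*Proof.* After inverting $1+fB$, the extension $B/(I\cap B)\subseteq A/I$ is integral. The element $f$ is a unit in the larger ring, hence in the smaller one. It also lies in the Jacobson radical of the smaller ring, so that ring is zero. ∎

**Lemma 4.4.** *Let $(R,s)$ be a pair. Suppose $r\ge3$, $\dim R\le r-1$ and $\dim R_s\le r-2$. Then $(R[u_1,\dots,u_n],s)$ satisfies $(\mathrm{App}_r)$ for all $n\ge1$.*

*Proof.* Put $B=R[u_1,\dots,u_n]$ and $B'=R[u_1,\dots,u_{n-1}]$. Let $a$ be almost unimodular. By Lemma 4.1 we may assume that $I(a)\cap B$ has height $>\dim R$ and that $(a_1,\dots,a_{r-1})B_s$ has height $>\dim R_s$.

By (F6), after one substitution $u_i\mapsto u_i+u_n^{N^{n-i}}$ for $i<n$, with $N$ large, both ideals contain polynomials monic in $u_n$. By Lemma 4.3, $I(a)$ meets $1+sB'$. So $a$ is unimodular over $C'[u_n]$, where $C'=(1+sB')^{-1}B'_s$.

Adding to $a_r$ a suitable element of $(a_1,\dots,a_{r-1})B_s$ makes it monic. Hence $a\in e_1E_r(C'[u_n])$ by (F6), and Lemma 4.2 applies. ∎

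## 5. Removing one generator

In this section $(B,f)$ is a pair, $L=B_f$, $v\in L$, and $A=B[v]$. Thus $A_f=L$, and $L$ carries two topologies. The $B$-topology is the finer one. Let $U\ni v$ be a multiplicative set of nonzero elements of the form $g(v)$, with $g\in B[X]$ monic.

For such a $g$ of degree $m\ge1$, write $A_g=A[1/g(v)]$ and $L_g=L[1/g(v)]$. Let $W\subseteq A_g$ be the subring
$$W=\{h(v)/g(v)^l:\ l\ge0,\ h\in B[X],\ \deg h\le lm\}.$$
Division by $g^l$, and the inclusion $B[1/g(v)]\subseteq W$, give
$$A_g=A+W,\qquad W_f=L_g.\tag{5.1}$$
For an ideal $I\subseteq L$ we have
$$I\cap(1+fA)\neq\emptyset\ \text{ and }\ IL_g\cap(1+fW)\ne\emptyset\quad\Longrightarrow\quad I\cap(1+fB)\ne\emptyset.\tag{5.2}$$
Indeed, $I\cap A$ then contains the value at $v$ of some $g^j(g^l+fh)$ with $\deg h\le lm$, so Lemma 4.3 applies.

**Proposition 5.1.** *Suppose $(U^{-1}A,f)$ satisfies $(\mathrm{App}_r)$. Then every row that is almost unimodular for $(A,f)$ is a limit, in the $A$-topology, of rows that are almost unimodular for $(B,f)$.*

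*Proof.* Let $a\cdot b=1-x$ with $a,b\in L^r$ and $x\in fA$. Choose $c\ge0$ with $f^ca,f^cb\in A^r$. Fix $N>c$ and put $q=N+c$.

By hypothesis there are $g$ and $u\in\mathrm{Um}_r(L_g)$ with $u-a\in f^{N+2c}A_g^r$. Choose $y\in L_g^r$ with $u\cdot y=1$. By (5.1) there is $k\ge N$ with $f^ky\in fW^r$. Set
$$\alpha=I+(1+x+\dots+x^{k-1})\,b^{T}(u-a)\ \in\ I+f^qM_r(A_g).$$
Then
$$a\alpha=a+(1-x^k)(u-a)\equiv u\pmod{f^kA_g^r}.$$

We claim that there are $\alpha_+\in I+f^qM_r(A)$ and $\alpha_-\in I+f^qM_r(W)$ with
$$\alpha\alpha_-\equiv\alpha_+\pmod{f^{k+c}M_r(A_g)}.$$
Start with $\alpha_\pm=I$. Suppose $\alpha\alpha_--\alpha_+\in f^jM_r(A_g)$ with $j\ge q$. By (5.1), write this error as $f^j(\beta_++\beta_-)$, with $\beta_+$ over $A$ and $\beta_-$ over $W$. Replace $\alpha_+$ by $\alpha_++f^j\beta_+$ and $\alpha_-$ by $\alpha_--f^j\beta_-$. The new error is $f^j(I-\alpha)\beta_-\in f^{j+q}M_r(A_g)$. Finitely many such steps prove the claim.

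It follows that $u\alpha_--a\alpha_+\in f^kA_g^r$. Write this row as $f^k(z_++z_-)$, with $z_+\in A^r$ and $z_-\in W^r$. Define
$$a'=a\alpha_++f^kz_+=u\alpha_--f^kz_-.$$
The first expression shows that $a'\in a+f^NA^r$, and hence $a'\cdot b\in1+fA$. The second gives
$$a'\operatorname{adj}(\alpha_-)\,y^T=\det\alpha_--z_-\operatorname{adj}(\alpha_-)(f^ky)^T\in1+fW.$$
By (5.2), $I(a')$ meets $1+fB$. ∎

For $(\mathrm{El}_r)$ we need an exact factorization.

**Lemma 5.2.** *Let $\Lambda$ be Noetherian, let $J$ be an ideal in its Jacobson radical, and let $r\ge3$. Let $g\in\Lambda[X]$ be monic of degree $m\ge1$, and put $\widetilde W=\{h/g^l:\deg h\le lm\}\subseteq\Lambda[X]_g$. Every $\varepsilon\in E_r(J\Lambda[X]_g)$ factors as $\varepsilon=\alpha_-\alpha_+$ with*
$$\alpha_-\in GL_r(\widetilde W,J\widetilde W),\qquad\alpha_+\in E_r(\Lambda[X],J[X]).$$

*Proof.* We may assume that $\Lambda\to\Lambda/J$ has a section. To see this, replace $(\Lambda,J,\varepsilon)$ by $(\Lambda\times_{\Lambda/J}\Lambda,\ 0\times J,\ (I,\varepsilon))$, and project to the second factor at the end.

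The spectra of $\Lambda[X]$ and $\widetilde W$ form an open cover of $\mathbb P^1_\Lambda$, with intersection $\operatorname{Spec}\Lambda[X]_g$. Gluing by $\varepsilon$ gives a vector bundle $\mathcal E$. Its global sections are the pairs $(x_-,x_+)\in\widetilde W^r\times\Lambda[X]^r$ with $x_-\varepsilon=x_+$. Modulo $J$ it is trivial, with basis $(e_i,e_i)$.

The functor $H^1$ is right exact on coherent sheaves on $\mathbb P^1_\Lambda$, and takes finitely generated values. So $H^1(\mathcal E)=0$ by Nakayama's lemma. Since $J\mathcal E$ is a quotient of a finite sum of copies of $\mathcal E$, also $H^1(J\mathcal E)=0$. Hence the sections $(e_i,e_i)$ lift to $\mathcal E$. The lifts form a basis, because every closed point of $\mathbb P^1_\Lambda$ lies over $V(J)$.

This gives $\varepsilon=\alpha_-\alpha_+$, with $\alpha_-\in GL_r(\widetilde W)$ and $\alpha_+\in GL_r(\Lambda[X])$ both congruent to $I$ modulo $J$. Moving a constant matrix from one factor to the other, we may assume $\alpha_+(0)=I$. The element $\det\alpha_+=(\det\alpha_-)^{-1}$ lies in $\Lambda[X]\cap\widetilde W=\Lambda$, so it equals $1$.

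Put $Y=1/X$ and $\Lambda_\infty=(1+Y\Lambda[Y])^{-1}\Lambda[Y]$. This ring contains $\widetilde W$, and its Jacobson radical contains $J$. Hence $\alpha_-\in E_r(\Lambda_\infty)$. The ring $\Lambda_\infty$ lies in the localization of $\Lambda[X]$ at all monic polynomials, so $\alpha_+=\alpha_-^{-1}\varepsilon$ is elementary over that localization. By (F5), $\alpha_+\in E_r(\Lambda[X])$. By (F2), $\alpha_+\in E_r(\Lambda[X],J[X])$. ∎

**Proposition 5.3.** *Let $r\ge3$, and suppose $(U^{-1}A,f)$ satisfies $(\mathrm{El}_r)$. Then there is $N$ such that, for all $l\ge1$,*
$$\mathrm{Um}_r(A,f^NA)\subseteq\mathrm{Um}_r(B,f^lB)\cdot E_r(fA).$$

*Proof.* If $f$ is a unit of $B$, then $A=B$ and there is nothing to prove. Otherwise put $S=1+fB$, $\Lambda=S^{-1}B$ and $A'=S^{-1}A=\Lambda[v]$. Let $N\ge2$ be given by $(\mathrm{El}_r)$ for $k=2$, and let $a\in\mathrm{Um}_r(A,f^NA)$. Then $a=e_1\varepsilon$ with $\varepsilon\in E_r(f^2A_g)$ for some $g$.

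Lift the elementary factors of $\varepsilon$ to $\Lambda[X]_g$, apply Lemma 5.2 with $J=f^2\Lambda$, and substitute $X=v$. We obtain
$$a\alpha_+^{-1}=e_1\alpha_-,\qquad\alpha_+\in E_r(A',f^2A'),\quad\alpha_-\in I+f^2M_r(S^{-1}W).$$
The first entry $z$ of this row lies in both $1+f^2A'$ and $1+f^2S^{-1}W$. Apply (5.2) over $\Lambda$ to the ideal $zA'_f$. That ideal meets $1+f\Lambda\subseteq\Lambda^\times$, so $z$ is a unit of $A'_f$. Since $z\equiv1\pmod{fA'}$, it is a unit of $A'$. By (F2),
$$a=e_1\eta\quad\text{for some }\eta\in E_r(A',f^2A')\subseteq E_r(fA').$$

The parameters of the factors of $\eta$ have the form $fy/(1-x)$, with $y\in A$ and $x\in fB$. In the topology of the pair $(\Lambda,f)$, such an element is the limit of $fy(1+x+\dots+x^j)\in fA$. So there is $\eta'\in E_r(fA)$ with $a\eta'^{-1}\in e_1+f^l\Lambda^r$. This row also lies in $\mathrm{Um}_r(L)$. By (4.1) it lies in $\mathrm{Um}_r(B,f^lB)$. ∎

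## 6. From rows to modules

We define two properties of a $\mathbb Z^n$-graded ring $A$. In both, $f$ ranges over all homogeneous elements and the modules are finitely generated.

* $(\mathrm{Lift}_r)$: if $M_f$ is projective of rank $r$ and $p\in M$ satisfies $\mathfrak o(p)+fA=A$, then $p+fM$ contains a unimodular element.
* $(\mathrm{Trans}_r)$: if $Q_f$ is projective of rank $r-1$, $f\in\tau(Q)$ and $M=A\oplus Q$, then every unimodular element of $\mathbf e+f^2M$ lies in $E(M,fA)\mathbf e$.

**Lemma 6.1.** *Let $A$ be a graded domain and let $f\ne0$ be homogeneous. Then $(\mathrm{Lift}_r)$ for $A$ implies $(\mathrm{App}_r)$ for $(A,f)$. If $r\ge3$, then $(\mathrm{Trans}_r)$ for $A$ implies $(\mathrm{El}_r)$ for $(A,f)$.*

*Proof.* Let $a\cdot b\in1+fA$, with $f^ca,f^cb\in A^r$. Put $M=Aa+f^cA^r\subseteq A_f^r$. Then $M_f=A_f^r$, and $b$ defines a functional on $M$. So $\mathfrak o(a)+f^NA=A$ for every $N$. Applying $(\mathrm{Lift}_r)$ with $f^N$ gives a unimodular row over $A_f$ in $a+f^{N-c}A^r$.

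For the second claim, take $Q=A^{r-1}$. Then
$$\mathrm{Um}_r(A,f^{4k}A)\subseteq e_1E_r(A,f^{2k}A)\subseteq e_1E_r(f^kA).\qquad∎$$

**Lemma 6.2.** *Let $M=A\oplus Q$, let $J$ be an ideal, and let $x\in\mathbf e+J\tau(Q)M$. Then $E(M,J)x$ meets $\mathbf e+J^lM$ for every $l$.*

*Proof.* Write $x=(\lambda_m,q)$, where $\lambda_i=1+\sum_{j\le i}\varphi_j(q_j)$, with $q,q_j\in JQ$ and $\varphi_j\in Q^*$. Work modulo $J^l$, where each $\lambda_i$ is a unit. Consider the moves
$$(\lambda_{i-1},0)\mapsto(\lambda_{i-1},q_i)\mapsto(\lambda_i,q_i)\mapsto(\lambda_i,0)\mapsto(\lambda_i,0).$$
They are induced by $\Gamma_{q'},\Delta_{\varphi_i},\Gamma_{q''},\Delta_{\varphi_i}^{-1}$ for suitable $q',q''\in JQ$, so their composite lies in $E(M,J)$. One more generator sends $(\lambda_m,0)$ to $(\lambda_m,q)$. Thus $\varepsilon\mathbf e\equiv x\pmod{J^lM}$ for some $\varepsilon\in E(M,J)$. ∎

Say that a graded domain $A$ has a property *generically* if every nonzero homogeneous element divides a nonzero homogeneous $h$ such that $(A,h)$ has the property.

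**Proposition 6.3.** *If $A/\mathfrak p$ has $(\mathrm{App}_r)$ generically for every homogeneous prime $\mathfrak p$, then $A$ has $(\mathrm{Lift}_r)$. For $r\ge3$, the same holds with $(\mathrm{El}_r)$ and $(\mathrm{Trans}_r)$.*

*Proof.* Fix $f$ and $M$, together with $p$ in the first case and a unimodular $x\in\mathbf e+f^2M$ in the second. For a homogeneous ideal $\mathfrak a$, let $(*)_{\mathfrak a}$ be the following assertion.

* First case: some $p'\in p+fM$ satisfies $\mathfrak o(p')+\mathfrak a=A$.
* Second case: $E(M,fA)x$ meets $\mathbf e+(f\mathfrak a)^lM$ for every $l$.

Each assertion depends only on $\sqrt{f\mathfrak a}$. Each holds for $\mathfrak a=A$, by Lemma 6.2 in the second case. We must prove it for $\mathfrak a=0$.

Suppose $\mathfrak a$ is a maximal counterexample. By maximality, $\mathfrak a$ is the intersection of those of its minimal primes that do not contain $f$. Let $\mathfrak p$ be one of them, and let a bar denote reduction modulo $\mathfrak p$.

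Inverting all nonzero homogeneous elements of $\bar A$ gives a Laurent polynomial ring over a field. By (F4) and the hypothesis, we can choose a homogeneous $h\in fA\setminus\mathfrak p$ such that:

* $h\mathfrak p\subseteq\mathfrak a$;
* $\bar M_h$ is free in the first case, and $\bar Q_h$ is free in the second;
* $(\bar A,h)$ has $(\mathrm{App}_r)$ in the first case, and $(\mathrm{El}_r)$ in the second.

By maximality, $(*)_{\mathfrak a+hA}$ holds.

*First case.* We may assume $\mathfrak o(p)+\mathfrak a+hA=A$. Then the image of $p$ in $\bar M_h\cong\bar A_h^r$ is almost unimodular. The image of $hM$ is a neighbourhood of $0$. So some $p'\in p+hM$ is unimodular in $\bar M_h$.

Let $\mathfrak q\supseteq\mathfrak a$ be prime. If $h\in\mathfrak q$, then $\mathfrak o(p')\not\subseteq\mathfrak q$, because $p'\equiv p\pmod{hM}$. If $h\notin\mathfrak q$, then $\mathfrak q\supseteq\mathfrak p$, the module $M_{\mathfrak q}$ is free, and $p'$ is nonzero in its fibre. Again $\mathfrak o(p')\not\subseteq\mathfrak q$. So $(*)_{\mathfrak a}$ holds, a contradiction.

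*Second case.* We use a device of Lindel [Li]. Choose $q_2,\dots,q_r\in Q$ giving a basis of $\bar Q_h$. Since $Q_h$ is projective, the dual basis lifts to $Q_h^*$. Clearing denominators gives $\varphi_2,\dots,\varphi_r\in Q^*$ and $c\ge0$ with
$$\varphi_i(q_j)\equiv h^c\delta_{ij}\pmod{\mathfrak p},\qquad h^c\bar Q\subseteq\textstyle\sum_i\bar A\bar q_i.$$
Define $\theta:\bar A^r\to\bar M$ by $\theta(a)=(a_1,\sum_{i\ge2}a_i\bar q_i)$.

Put $J=f(\mathfrak a+hA)$, so that $h^2\in J$. By Artin–Rees there is $k\ge1$ with
$$\mathfrak pM\cap J^kM\subseteq J^2\mathfrak pM\subseteq f^2\mathfrak aM.\tag{6.1}$$
Let $\mathcal G\subseteq E(M,fA)$ be generated by the $\Gamma_{yq_i}$ and $\Delta_{y\varphi_i}$ with $y\in h^{2k}A$. This group acts trivially on $M/J^kM$. Through $\theta$, its generators realize the operations $e_{1i}(h^{2k}z)$ and $e_{i1}(h^{2k+c}z)$ for all $z\in\bar A$. Taking commutators, we see that $\mathcal G$ realizes every element of $E_r(h^{4k+c}\bar A)$.

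Let $N$ be given by $(\mathrm{El}_r)$ for the exponent $4k+c$. By $(*)_{\mathfrak a+hA}$ we may assume $x\in\mathbf e+J^lM$ with $l\ge\max(k,N+c)$. Then $\bar x=\theta(a)$ with $a\equiv e_1\pmod{h^N}$. The row $a$ is unimodular because $\bar x$ is.

Hence an element of $\mathcal G$ moves $x$ into $\mathbf e+(\mathfrak pM\cap J^kM)$. By (6.1) this set lies in $\mathbf e+(f\mathfrak a)\tau(Q)M$. Lemma 6.2 now gives $(*)_{\mathfrak a}$, a contradiction. ∎

## 7. Standard pairs

A pair $(A,f)$ is *standard of rank $n$* if $A$ is a $\mathbb Z^n$-graded domain, $f$ is homogeneous, and
$$L=A_f=K[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad K=R_s,\quad R=A_0,\quad0\ne s\in R,$$
where the $t_i$ are homogeneous and their degrees form a basis of $\mathbb Z^n$. We keep this notation for standard pairs.

**Lemma 7.1.** *Let $A$ be a $\mathbb Z^n$-graded domain. At least one of the following holds.*

1. *For some $n'<n$, the ring $A$ has a $\mathbb Z^{n'}$-grading, with no larger $w$, in which all homogeneous elements remain homogeneous.*
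2. *Every nonzero homogeneous element divides a nonzero homogeneous $f$ such that $(A,f)$ is equivalent to a standard pair of rank $n$ whose ring $R$ is a finite extension of $A_0$. If $A_0$ is local, we can also arrange that $\dim K\le\max(0,\dim A_0-1)$.*

*Proof.* Replace $\mathbb Z^n$ by the subgroup generated by the degrees that occur. If its rank is less than $n$, then (1) holds. If $\delta(A)>0$, then (1) holds by Lemma 3.1(3).

Otherwise, let $f_1$ be the product of the given element and a finite set of nonzero homogeneous generators of $A$ over $A_0$. Then $A_{f_1}$ has a unit in each degree. So it is a Laurent polynomial ring over its degree-zero part $K_1$. The ring $K_1$ is finitely generated and algebraic over $A_0$. Hence $K=(K_1)_s$ is finite over $(A_0)_s$ for some nonzero $s\in A_0$. If $A_0$ is local and not a field, take $s$ in its maximal ideal.

Put $f=sf_1$, and choose a finite $A_0$-subalgebra $R\subseteq K$ with $R_s=K$. The ring $A'=A\cdot R\subseteq A_f$ is finite over $A$, so $f^kA'\subseteq A$ for some $k$. Thus $(A',f)$ is a standard pair equivalent to $(A,f)$. ∎

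**Lemma 7.2.** *Let $(A,f)$ be standard of rank $n\ge1$, and let $k\ge1$. There is an $R$-subalgebra*
$$B=R[u_1,\dots,u_n]\quad(n\ge2),\qquad B=R[u^m,u^{m+1}]\quad(n=1),$$
*where the $u_i$, respectively $u$, are homogeneous Laurent coordinates of $L$ over $K$, with the following properties.*

1. *The displayed generators lie in $f^kA$. Hence so does the ideal $B_+$ of $B$ that they generate.*
2. *Let $f'$ be $s$ times the product of these generators. Then $B_{f'}=L$, and $(A,f')$ is equivalent to $(A,f)$.*
3. *There is a chain $B=B^0\subseteq\dots\subseteq B^l=A$, where $B^j=B^{j-1}[v_j]$ with $v_j\neq0$ homogeneous of nonzero degree. Put $U_j=\{g(v_j):g\in R[X]\text{ monic}\}$. Then $U_j^{-1}B^j$ has a $\mathbb Z^{n-1}$-grading with $w\le\dim R$ in which $f'$ is homogeneous.*

*Proof.* Suppose $n\ge2$. Choose the coordinates $t_i$ so that $\deg f\in\mathbb Z\deg t_1$. For large $N$, the element $u_1=f^Nt_2$ lies in $f^kA$ and has primitive degree. Extend $\deg u_1$ to a basis by vectors $p_2,\dots,p_n$. For $i\ge2$ take $u_i=u_1^{N'}t^{p_i}$ with $N'$ large.

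Suppose $n=1$. Choose $t=t_1$ so that $f\in K^\times t^j$ with $j\ge0$. For large $N$, both $f^Nt$ and $f^Nt^2$ lie in $f^kA$. They are multiples of $t^m$ and $t^{m+1}$ by units of $R_s$, where $m\ge1$. Take $u=s^{N'}t$ with $N'$ large. This proves (1).

Clearly $B_{f'}=L$. Also $f'\in fA$, and $f'$ divides a power of $f$ in $A$ because it is a unit of $L$. This proves (2).

For (3), adjoin homogeneous generators of $A$ one at a time. Fix $j$, put $H=\mathbb Z^n\cap\mathbb Q\deg v_j$, and grade by $\mathbb Z^n/H$. The degree-zero part $D$ of $B^j$ is Noetherian and contains $R[v_j]$. It lies in the degree-zero part of $L$, which is a Laurent polynomial ring in one variable over $K$. Hence $\delta(U_j^{-1}B^j)=0$, and it remains to show that $\dim U_j^{-1}D\le\dim R$.

Let $\mathfrak n$ be a prime of $D$ of height $>\dim R$. By (F1), $\mathfrak q=\mathfrak n\cap R$ is maximal and $\kappa(\mathfrak n)$ is algebraic over $R/\mathfrak q$. So $\mathfrak n$ meets $U_j$. ∎

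## 8. Transitivity

**Theorem 8.1.** *Let $r\ge3$. Every $\mathbb Z^n$-graded ring with $w\le r-2$ satisfies $(\mathrm{Trans}_r)$.*

*Proof.* We use induction on $n$. By Proposition 6.3 and Lemma 3.1(1), it suffices to show that graded domains with $w\le r-2$ have $(\mathrm{El}_r)$ generically. In case (1) of Lemma 7.1, this follows from the induction hypothesis and Lemma 6.1. So it suffices to prove $(\mathrm{El}_r)$ for a standard pair $(A,f)$ of rank $n$ with $\dim R\le r-2$. For $n=0$ this is (F3).

Let $n\ge1$ and $k\ge1$. Take $B$ and $f'$ from Lemma 7.2, with $B_+\subseteq f^{2k}A$. By induction and Lemma 6.1, each pair $(U_j^{-1}B^j,f')$ has $(\mathrm{El}_r)$. Applying Proposition 5.3 along the chain gives $N$ with
$$\mathrm{Um}_r(A,f'^NA)\subseteq\mathrm{Um}_r(B,f'B)\cdot E_r(f'A).$$

Let $a\in\mathrm{Um}_r(B,f'B)$. Since $B$ is a monoid algebra over $R$, (F3) gives $a=e_1\varepsilon$ with $\varepsilon\in E_r(B)$. Let $\varepsilon(0)$ be the image of $\varepsilon$ under $B\to B/B_+=R$. Then $e_1\varepsilon(0)=e_1$, so we may replace $\varepsilon$ by $\varepsilon(0)^{-1}\varepsilon$. By (F2),
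$$\varepsilon\in E_r(B,B_+)\subseteq E_r(A,f^{2k}A)\subseteq E_r(f^kA).$$
Finally, $E_r(f'A)\subseteq E_r(f^kA)$, and $f'^N$ divides a power of $f$. This proves $(\mathrm{El}_r)$. ∎

## 9. Lifting unimodular elements

**Lemma 9.1.** *Let $r\ge3$, and let $A$ be a $\mathbb Z^n$-graded ring with $w(A)<r$. If $A_{\mathfrak m}$ has $(\mathrm{Lift}_r)$ for every maximal ideal $\mathfrak m$ of $A_0$, then so does $A$.*

*Proof.* Fix $f$, $M$ and $p$. Consider the ideal generated by the determinants
$$\varphi(m)\psi(m')-\varphi(m')\psi(m)\qquad(m,m'\in M,\ \varphi,\psi\in M^*).$$
It contains a power $f^c$, because $M_f$ is projective of rank at least $2$. Suppose a localization of $M$ splits as $A''\oplus Q$, where $A''$ is the corresponding localization of $A$. All these determinants vanish modulo $\tau(Q)$, so $f^c\in\tau(Q)$.

Call a multiplicative set $S\subseteq A_0$ *$N$-good* if $p+f^NS^{-1}M$ contains a unimodular element of $S^{-1}M$. We show that $1+I$ is $N$-good for every ideal $I\subseteq A_0$ and every $N\ge1$. The case $I=0$ proves the lemma.

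Suppose not. Choose $I$ maximal such that $1+I$ fails to be $N$-good for some $N$. We may take $N\ge c$. The ideal $I$ is proper, so it lies in a maximal ideal $\mathfrak m$. By hypothesis, there is $\sigma\in A_0\setminus\mathfrak m$ whose powers form a $2N$-good set. By maximality, $1+I+\sigma A_0$ is also $2N$-good.

Replace $A$ by $(1+I)^{-1}A$. We then have unimodular elements $p_1\in M_\sigma$ and $p_2\in(1+\sigma A_0)^{-1}M$, both congruent to $p$ modulo $f^{2N}$.

Let $A''$ and $M''$ be obtained by inverting both $\sigma$ and $1+\sigma A_0$. By Lemma 3.1, $A''=0$ or $w(A'')\le r-2$. Write $M''=A''p_1\oplus Q$, so that $f^N\in\tau(Q)$. Theorem 8.1, applied with $f^N$, gives $p_2=\varepsilon p_1$ with $\varepsilon\in E(M'',f^NA'')$. Thus
$$\varepsilon=\prod_i(1+f^N\nu_i),\qquad\nu_i\in\operatorname{End}(M''),\quad\nu_i^2=0.$$
Choose $\sigma'\in1+\sigma A_0$ such that $p_2$, with its stated properties, is defined over $A_{\sigma'}$, and such that the $\nu_i$ and these relations are defined over $A_{\sigma\sigma'}$.

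Let $\mathcal S=A_0\oplus f^N\operatorname{End}(M)$ be the $A_0$-algebra obtained by adjoining a unit to $f^N\operatorname{End}(M)$. Apply (F7) to $\theta(T)=\prod_i(1+Tf^N\nu_i)$. We get $\varepsilon=\varepsilon_2\varepsilon_1$ with $\varepsilon_1\in\mathcal S_\sigma^\times$ and $\varepsilon_2\in\mathcal S_{\sigma'}^\times$. Their scalar components are units whose product is $1$ on the overlap. Dividing by these components, we may assume that $\varepsilon_1$ and $\varepsilon_2$ act as automorphisms congruent to the identity modulo $f^N$.

Now $\varepsilon_1p_1$ and $\varepsilon_2^{-1}p_2$ glue to a unimodular element of $p+f^NM$. This contradicts the choice of $I$. ∎

**Theorem 9.2.** *Let $r\ge2$. Every $\mathbb Z^n$-graded ring with $w<r$ satisfies $(\mathrm{Lift}_r)$.*

*Proof.* We use induction on $n$. If $r\ge3$, Lemma 9.1 lets us assume that the degree-zero ring is local. As in Theorem 8.1, we apply Proposition 6.3, Lemmas 3.1, 6.1 and 7.1, and the induction hypothesis. It then suffices to prove $(\mathrm{App}_r)$ for a standard pair $(A,f)$ of rank $n$ with $\dim R\le r-1$, in each of two cases:

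* **(a)** $r=2$;
* **(b)** $r\ge3$, $R$ is semilocal, and $\dim K\le r-2$.

If $n=0$, or if $n=1$ in case (b), then $\dim L<r$ and Lemma 4.1 applies. Otherwise take $B$ and $f'$ from Lemma 7.2, with $B_+\subseteq fA$.

By induction and Lemma 6.1, each pair $(U_j^{-1}B^j,f')$ has $(\mathrm{App}_r)$. Apply Proposition 5.1 along the chain, noting that every $B^j$-topology is finer than the $A$-topology. We find that each almost unimodular row for $(A,f)$ is a limit, in the $A$-topology, of rows $a\in L^r$ such that
$$I(a)\text{ contains an element }\sigma\in S:=1+f'B.$$
By Lemma 4.2, it suffices to find, for each such $a$, a matrix in $GL_r(L)$ that moves its first entry into $1+fA$.

**Case (a).** We first check that every projective $B$-module $Q$ of rank $2$ with trivial determinant is free. For $n\ge2$ this follows from (F4).

For $n=1$, the rings $B\subseteq R[u]$ share an ideal $\mathfrak c=u^NR[u]$. By (F4), $Q$ becomes free over both $R[u]$ and $B/\mathfrak c$. Choose bases compatible with a trivialization of $\det Q$. Then $Q$ is obtained by Milnor patching along a matrix in $SL_2(R[u]/\mathfrak c)$. Since $u$ is nilpotent modulo $\mathfrak c$, this matrix lies in $SL_2(R)\,E_2(R[u]/\mathfrak c)$. So it lifts to $SL_2(R[u])$, and $Q$ is free.

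Now complete $a$ to a matrix $\alpha\in SL_2(S^{-1}L)$ with first row $a$. Patching free modules over $S^{-1}B$ and $L=B_{f'}$ along $\alpha$ gives a projective $B$-module of rank $2$ with trivial determinant. It is free, so
$$\alpha=\beta\gamma,\qquad\beta\in GL_2(S^{-1}B),\quad\gamma\in GL_2(L).$$
The augmentation $B\to R$ extends to $S^{-1}B$. Moving a constant matrix into $\gamma$, we may assume $\beta(0)=I$. Then the first entry of $a\gamma^{-1}=e_1\beta$ lies in $L\cap(1+S^{-1}B_+)$. By (4.1) it lies in $1+fA$.

**Case (b).** Here $n\ge2$ and $B=R[u_1,\dots,u_n]$. Put $u_0=s$, $L_{-1}=B$, and
$$L_i=K[u_1^{\pm1},\dots,u_i^{\pm1},u_{i+1},\dots,u_n]\qquad(0\le i\le n).$$
Thus $L_i=L_{i-1}[1/u_i]$, $L_n=L$, and $\sigma\in1+u_iL_{i-1}$ for every $i$.

Every pair $(L_{i-1},u_i)$ has $(\mathrm{App}_r)$. For $i=0$ this is Lemma 4.4. For $i\ge1$, grade $L_{i-1}$ by the exponents of the $n-1$ variables other than $u_i$. Then $w=\dim K[u_i]\le r-1$, so the induction hypothesis and Lemma 6.1 apply.

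We now remove the denominators $u_n,\dots,u_0$ in turn. Suppose $a,b\in L_i^r$ satisfy $a\cdot b=\sigma$. Then $b$ is almost unimodular for $(L_{i-1},u_i)$. Approximating it, we find $b'\in\mathrm{Um}_r(L_i)$ with $a\cdot b'\in1+u_iL_{i-1}$. By (F3), $b'=e_1\eta^T$ for some $\eta\in E_r(L_i)$. After replacing $a$ by $a\eta$, we have
$$a_1=1-x,\qquad x\in u_iL_{i-1}.$$
Further elementary operations replace each $a_j$ with $j\ge2$ by $x^Na_j$. For large $N$ this puts $a$ in $L_{i-1}^r$. The ideal generated by its entries in $L_{i-1}$ contains $1-x$ and some $u_i^m\sigma$, so it contains $\sigma$. We can therefore repeat the step with $i-1$ in place of $i$.

At the end, after a transformation in $E_r(L)$, the row $a$ lies in $B^r$ and its entries generate an ideal of $B$ containing $\sigma$. Since $\sigma(0)=1$, the row $a(0)$ is unimodular over the semilocal ring $R$. A transformation in $E_r(R)$ makes $a(0)=e_1$. Then $a_1\in1+B_+\subseteq1+fA$. ∎

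## 10. Proofs of the main theorems

**Proof of Theorem B.** Write $J=(f_1,\dots,f_m)$ with each $f_i$ homogeneous. We use induction on $m$, the case $m=0$ being trivial. By Lemma 3.1(1), the induction hypothesis applies to $A/f_1A$. Since $P$ is projective, functionals and elementary transformations lift from $A/f_1A$ to $A$.

For (1), let $p\in P$ be unimodular modulo $J$. By induction we can change $p$ modulo $JP$ so that $\mathfrak o(p)+f_1A=A$. Now apply Theorem 9.2 with $r=\operatorname{rank}P$. The case $J=A$ gives a unimodular element.

For (2), induction lets us assume that the given element is congruent to $\mathbf e$ modulo $f_1$. Since $\tau(P)=A$, Lemma 6.2 lets us assume that it is congruent to $\mathbf e$ modulo $f_1^2$. Now apply Theorem 8.1 with $r=\operatorname{rank}P+1$.

The case $J=A$ of (2) shows that $P\oplus A\cong P'\oplus A$ implies $P\cong P'$. Applying this to the modules $P\oplus A^j$, we can cancel any free module, and hence any projective module. ∎

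**Proof of Theorem A.** The module $P$, the given element, and the relations expressing the hypotheses involve finitely many homogeneous elements. By a direct limit argument we may therefore assume that $G=\mathbb Z^n\times G'$ with $G'$ finite, and that $A$ is a homogeneous quotient of a finitely generated graded $R$-subalgebra $\widetilde A\subseteq R'[\mathbb Z^n]$, where $R'=R[G']$.

Grade by $\mathbb Z^n$. Then $R\subseteq\widetilde A_0\subseteq R'$, so $\widetilde A_0$ is Noetherian of dimension $d$. Each minimal prime $\mathfrak p$ of $\widetilde A$ is the contraction of $\mathfrak qR'[\mathbb Z^n]$ for some minimal prime $\mathfrak q$ of $R'$. Thus $F(\widetilde A/\mathfrak p)\subseteq\operatorname{Frac}(R'/\mathfrak q)$, and this field is algebraic over the image of $R$. Hence $w(A)\le w(\widetilde A)\le d$, and Theorem B applies. ∎

The three questions in [GG, §1] are stated for subalgebras of $R[X_1^{\pm1},\dots,X_m^{\pm1}]$ graded by total degree. Theorem A answers them positively for multigraded subalgebras. For the total-degree grading, with no condition on the degree-zero part, the answers are negative.

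**Example 10.1.** Let $m\ge2$ be even. Put $y_i=X_i/X_0$ for $1\le i\le m$, and $q=1-\sum y_i^2$. The ring
$$A=\mathbb R+q\,\mathbb R[y_1,\dots,y_m]\subseteq\mathbb R[X_0^{\pm1},\dots,X_m^{\pm1}]$$
lies in total degree zero, so it is graded by total degree. Consider the row $a=(1-2q,qy_1,\dots,qy_m)$. It is unimodular over $A$, because its ideal contains $1-2q$ and $\sum(qy_i)^2=q^2(1-q)$.

Elements of $A$ are continuous functions on the closed unit ball with its boundary collapsed to a point, which is $S^m$. The map $a/|a|:S^m\to S^m$ has degree $\pm1$, since $-e_1$ is a regular value whose only preimage is $y=0$. So the bundle defined by $\ker(a:A^{m+1}\to A)$ has Euler number $\pm2$. This stably free module of rank $m$ therefore has no unimodular element, although $d=0$.
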